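\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\intk}{\int_{\Lambda_L^*}\!\rmd k\,}

\title{Harmonic chain with velocity flips: a short proof of the\\
first order correction to local equilibrium}
\author{Claude}
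\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the position-momentum correlations of a pinned harmonic chain of $L$
particles whose velocities are flipped at random. Lukkarinen, Marcozzi and Nota
proved that at diffusive times these correlations equal those of local thermal
equilibrium plus an explicit multiple of the temperature gradient, up to a
pointwise error $O(L^{-2})$. Their proof rests on an earlier analysis of a
renewal equation for the temperature profile. Here we give a self-contained
proof which does not need any equation for the temperature. Its main step is a
dissipation inequality for a Fourier mode of the correlation matrix together
with its time derivative. The argument also removes the hypothesis that the flip
rate is large, and it requires only a finite second moment of the interaction.
\end{abstract}

\tableofcontents

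\section{Introduction}

In the velocity flip model, a chain of harmonic oscillators follows its
Hamiltonian dynamics while each particle reverses its velocity at the rings of
an independent Poisson clock. The model goes back to Fritz, Funaki and Lebowitz
\cite{FFL94}. It conserves energy and its second moments obey closed linear
equations, which makes it a convenient setting for the study of heat conduction.
With thermostats at the ends, its stationary pair correlations agree
\cite{DKL11} with those of the chain with self-consistent reservoirs solved in
\cite{BLL04}.

The diffusive limit was studied by relative entropy methods in \cite{Simon13};
see the introduction of \cite{KOS18} for a moment bound which that approach
needs. Komorowski, Olla and Simon used Laplace transforms of Wigner functions to
derive the limit of the mean energy profile without pinning \cite{KOS18}, and
recently a law of large numbers with pinning \cite{KOS26}. These are limit
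theorems for spatial averages, and they assume more about the initial state than
a bound on its energy.

Pointwise estimates for arbitrary initial data of finite energy were obtained by
Lukkarinen \cite{L14}. For large flip rates, he analysed a renewal equation for
the kinetic temperature and showed that its solution stays close to a solution
of a lattice diffusion equation. From this, Lukkarinen, Marcozzi and Nota
\cite[Theorem 3.2]{LMN16} derived the first order correction to the local
equilibrium correlations. Their proof imports the main theorem of \cite{L14} and
several of its auxiliary bounds. It then estimates six remainder terms in a
Duhamel formula and computes the correction as a time integral of the explicit
propagator. We are not aware of another proof.

Our aim is to prove the theorem of \cite{LMN16} directly from the moment
equations. For each spatial wave number $\eta$ these equations have an explicit
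solution $\Psi$ which is stationary up to an error $O(\eta^2)$. The asserted
expansion is the Taylor expansion of $\Psi$ in $\eta$. It therefore suffices to
show that every solution approaches a multiple of $\Psi$ quickly, and that the
multiple decays at a rate at least of order $\eta^2$. Both facts follow from a
single inequality, \eqref{eq:key} below. Only finite-dimensional linear
differential equations and the discrete Fourier transform are used. No estimate
is taken from \cite{L14}, \cite{LMN16} or elsewhere.

Several ingredients of the argument are known. The moment equations, and their
splitting into damped oscillators and a temperature source, are those of
\cite{L14,LMN16}. The formula for $\Psi$ is a normalized solution of a
stationary covariance equation of the kind solved in \cite{BLL04}. Quadratic
dissipation identities like \eqref{eq:D} are standard for Wigner functions; see
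for instance \cite[Section 4]{KOS26}. Recovering the missing dissipation from a
modified norm is the method of hypocoercivity \cite{Villani09}, and the form used
here corresponds to hypocoercivity index one in the sense of
\cite[Definition 3.1]{AAMN}. Decay estimates of this type for individual Fourier
modes are classical for partially dissipative hyperbolic systems
\cite{SK85,BZ11}. What we add is the observation that, when centred at $\Psi$,
one such inequality gives the full pointwise theorem.

Section \ref{sec:model} introduces the model and the moment equations. The
theorem is stated and proved in Section \ref{sec:main}, and Section
\ref{sec:discussion} comments on its scope. Throughout, the chain is periodic
and pinned.

\section{Evolution of the second moments}\label{sec:model}

We mostly keep the notation of \cite{LMN16}. The sites form the set
$\Lambda_L:=\Z\cap(-L/2,L/2]$, with addition modulo $L$. The wave numbers form
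the set $\Lambda_L^*:=\Lambda_L/L$, with addition modulo $1$. We write
\[
 \widehat f(k):=\sum_{x\in\Lambda_L}\rme^{-\ci2\pi kx}f(x)\,,\qquad
 \intk\cdots:=\frac1L\sum_{k\in\Lambda_L^*}\cdots\,,\qquad
 f(x)=\intk\rme^{\ci2\pi kx}\widehat f(k)\,.
\]
The interaction is an even summable function $\Phi:\Z\to\R$ with a positive
Fourier series. It determines the dispersion relation $\omega>0$ by
$\omega(k)^2=\sum_{x\in\Z}\rme^{-\ci2\pi kx}\Phi(x)$, $k\in\T:=\R/\Z$. There are
two conventions for placing $\Phi$ on the circle:
\[
 \Phi_L(x):=\Phi(x)\qquad\text{or}\qquad
 \Phi_L(x):=\sum_{n\in\Z}\Phi(x+nL)\,,\qquad x\in\Lambda_L\,.
\]
The first appears in \cite[Section 2]{LMN16} and the second in
\cite[Section 4]{L14}. They agree for large $L$ if $\Phi$ has finite range, and
our proof covers both. We let $\Phi_L$ also denote the symmetric matrix with
entries $\Phi_L(x-y)$. Its symbol $w:=\widehat{\Phi_L}$ is a real even function
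on $\Lambda_L^*$.

A configuration is $X=(X^1,X^2)=(q,p)\in\R^{\Lambda_L}\times\R^{\Lambda_L}$, and
its energy is $H_L(X):=\frac12\,p\cdot p+\frac12\,q\cdot\Phi_Lq$. The process
$X(t)$ has the generator
\begin{equation}\label{eq:generator}
 \mathcal{L}F(X):=\sum_{x\in\Lambda_L}
 \bigl(p_x\partial_{q_x}-(\Phi_Lq)_x\partial_{p_x}\bigr)F(X)
 +\frac\gamma2\sum_{x\in\Lambda_L}\bigl(F(S_xX)-F(X)\bigr)\,,
\end{equation}
where $\gamma>0$ and $S_x$ replaces $p_x$ by $-p_x$. Both parts of the dynamics
conserve $H_L$. The second moments, the kinetic temperature and the Wigner
function are
\begin{gather*}
 C_t^{ij}(x,y):=\E[X_x^i(t)X_y^j(t)]\,,\qquad T_t(x):=\E[p_x(t)^2]\,,\\
 U_t(x,k):=\sum_{y\in\Lambda_L}\rme^{-\ci2\pi ky}\,C_t(x,x+y)\,.
\end{gather*}

The Hamiltonian flow is linear and the flips are isometries, so on bounded time
intervals $|X(t)|$ is at most a deterministic multiple of $|X(0)|$. Hence
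\eqref{eq:generator} may be applied to quadratic observables whenever $X(0)$ has
finite second moments. The flip part of $\mathcal L$ multiplies $q_xp_y$ by
$-\gamma$, multiplies $p_xp_y$ by $-2\gamma$ if $x\ne y$, and annihilates
$p_x^2$ and $q_xq_y$. Therefore,
\begin{equation}\label{eq:moments}
\begin{aligned}
 \partial_tC_t^{11}&=C_t^{12}+C_t^{21}\,,\\
 \partial_tC_t^{12}&=C_t^{22}-C_t^{11}\Phi_L-\gamma C_t^{12}\,,\\
 \partial_tC_t^{21}&=C_t^{22}-\Phi_LC_t^{11}-\gamma C_t^{21}\,,\\
 \partial_tC_t^{22}&=-\Phi_LC_t^{12}-C_t^{21}\Phi_L
   -2\gamma\bigl(C_t^{22}-\operatorname{diag}T_t\bigr)\,.
\end{aligned}
\end{equation}

The spatial Fourier modes of $U_t$ evolve independently. Fix
$\eta\in\Lambda_L^*$ and, omitting it from the notation, set
\[
 u_t(k):=\sum_{x\in\Lambda_L}\rme^{-\ci2\pi\eta x}\,U_t(x,k)
 =\sum_{x,y\in\Lambda_L}\rme^{-\ci2\pi((\eta-k)x+ky)}\,C_t(x,y)\,.
\]
This transform turns left and right multiplication by $\Phi_L$ into
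multiplication by
\[
 a(k):=w(k-\eta)\qquad\text{and}\qquad b(k):=w(k)\,,
\]
respectively. For any $u:\Lambda_L^*\to\C^{2\times2}$, let
$\tau(u):=\intk u^{22}(k)$. Then $\tau(u_t)=\widehat T_t(\eta)$, and
\eqref{eq:moments} becomes
\begin{equation}\label{eq:G}
 \partial_tu_t=\cG u_t\,,\qquad
 \cG u:=\begin{pmatrix}
 u^{12}+u^{21} & u^{22}-bu^{11}-\gamma u^{12}\\[2pt]
 u^{22}-au^{11}-\gamma u^{21} &
 \ -au^{12}-bu^{21}-2\gamma\bigl(u^{22}-\tau(u)\bigr)
 \end{pmatrix}.
\end{equation}

\section{Uniform estimates for an arbitrary flip rate}\label{sec:main}

\subsection{The main result}

\begin{assumption}\label{ass}
The flip rate $\gamma>0$ is arbitrary, and $\Phi:\Z\to\R$ has the following
properties:
\begin{enumerate}\setlength{\itemsep}{0pt}
 \item \emph{(decay)} $\sum_{x\in\Z}x^2|\Phi(x)|<\infty$,
 \item \emph{(symmetry)} $\Phi$ is even,
 \item \emph{(pinning)} $\omega\ge\omega_0$ on $\T$ for some $\omega_0>0$,
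 \item \emph{(connectedness)} the set $\{x:\Phi(x)\ne0\}$ generates the group $\Z$.
\end{enumerate}
\end{assumption}

This is weaker than Assumption 3.1 of \cite{LMN16}. That assumption requires
symmetry, pinning, exponential decay of $\Phi$, the inequality
$\gamma>2\max\omega$, and a nondegeneracy condition. The last one states that,
for each $\varepsilon>0$,
\[
 \inf_{\varepsilon\le|k_0|\le1/2}\ \int_0^\infty\!\rmd t\int_\T\rmd k\,
 \bigl(F_t(k+k_0/2)-F_t(k-k_0/2)\bigr)^2>0\,,
\]
where $F_t(k)$ is the $(2,2)$-entry of
$\exp\bigl[t\bigl(\begin{smallmatrix}0&1\\-\omega(k)^2&-\gamma\end{smallmatrix}\bigr)\bigr]$.
It implies connectedness. Indeed, if connectedness fails, then $\Phi$ is
supported in $n\Z$ for some $n\ge2$. In that case $\omega$ and $F_t$ have period
$1/n$, and the integral vanishes at $k_0=1/n$.

With the group velocity $v(k):=\omega'(k)/(2\pi)$, define
\[
 V_0(k):=\begin{pmatrix}\omega(k)^{-2}&0\\0&1\end{pmatrix},\qquad
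 V_1(k):=-\frac{v(k)}{\omega(k)}
 \begin{pmatrix}\omega(k)^{-2}&-\gamma^{-1}\\\gamma^{-1}&0\end{pmatrix}.
\]
These matrices are called $U_0(k)$ and $U_1(k)$ in \cite{LMN16}. We write
$\nabla T_t(x):=T_t(x+1)-T_t(x)$, and $|M|:=\max_{i,j}|M^{ij}|$ for a matrix $M$.

\begin{theorem}\label{thm}
Under Assumption \ref{ass} there are $L_0,C,c>0$, depending only on $\Phi$ and
$\gamma$, with the following property. Let $L\ge L_0$, and take any initial state
whose energy density $\cE:=L^{-1}\E[H_L(X(0))]$ is finite. Then $U_t$ is finite,
and the remainder
\[
 R_t(x,k):=U_t(x,k)-T_t(x)V_0(k)-\ci\,\nabla T_t(x)V_1(k)
\]
satisfies, for all $t>0$, $x\in\Lambda_L$ and $k\in\Lambda_L^*$,
\begin{equation}\label{eq:main}
 |R_t(x,k)|\le C\cE\bigl(Lt^{-3/2}+L^2\rme^{-ct}+L^{-2}\bigr)\,.
\end{equation}
In particular, for any $\cE_0,c_0>0$ there is $c_1$, independent of $L$ and of
the initial state, such that
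\begin{equation}\label{eq:diffusive}
 |R_t(x,k)|\le c_1L^{-2}\qquad
 \text{whenever $\cE\le\cE_0$ and $t\ge c_0L^2$.}
\end{equation}
\end{theorem}

The bound \eqref{eq:diffusive} is the conclusion of \cite[Theorem 3.2]{LMN16}.
Since $\rme^{-y}\le2y^{-2}$ for $y>0$, it follows from \eqref{eq:main} with
$c_1=C\cE_0\bigl(c_0^{-3/2}+2(cc_0)^{-2}+1\bigr)$. The term $T_t(x)V_0$
describes thermal equilibrium at temperature $T_t(x)$, and the gradient term is
the first order correction to it.

\subsection{Proof of Theorem \ref{thm}}

We write $A\lesssim B$, or $A=O(B)$, if $|A|\le CB$ with a constant depending
only on $\Phi$ and $\gamma$. The constant $c>0$ has the same dependence and may
be decreased finitely many times. Thus all bounds are uniform in $L\ge L_0$ and
in $\eta$. For scalar or matrix valued functions on $\Lambda_L^*$ we use the
norms $\norm{u}_2^2:=\intk|u(k)|^2$ and $\norm{u}_\infty:=\max_k|u(k)|$. Note
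that $|\tau(u)|\le\norm{u}_2\le\norm{u}_\infty$.

We first record some elementary bounds. With either convention for $\Phi_L$,
\begin{equation}\label{eq:w}
 |w(k)-\omega(k)^2|\le\sum_{|x|\ge L/2}|\Phi(x)|\lesssim L^{-2}\,.
\end{equation}
If $L_0$ is large enough, $a$ and $b$ therefore take their values in the fixed
interval $I:=[\omega_0^2/2,\,\sum_x|\Phi(x)|]$, and
$\sum_x(q_x^2+p_x^2)\lesssim H_L(X)$. Energy conservation and the inequality
$2|X_x^iX_y^j|\le(X_x^i)^2+(X_y^j)^2$ now show that $U_t$ is finite and that, for
all $t\ge0$,
\begin{equation}\label{eq:apriori}
 \norm{u_t}_\infty\le\sum_{x,y}|C_t(x,y)|\lesssim\cE L^2\,,\qquad
 |\tau(u_t)|\le\sum_xT_t(x)\le2\cE L\,.
\end{equation}

Next, the difference $a-b$ is of size $|\eta|$ in the following sense:
\begin{equation}\label{eq:ab}
 a-b=-4\pi\eta\,\omega v+O(\eta^2)\,,\qquad|\eta|\lesssim\norm{a-b}_2\,.
\end{equation}
The first statement is trivial for $\eta=0$. For $\eta\ne0$ we have
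$L^{-2}\le\eta^2$, and it follows from \eqref{eq:w} and Taylor's formula for
$\omega^2\in C^2(\T)$. For the second, use connectedness and symmetry to write
$1=x_1+\dots+x_n$ with all $\Phi(x_j)\ne0$. Increase $L_0$ so that
$x_j\in\Lambda_L$ and $|\Phi_L(x_j)|\ge|\Phi(x_j)|/2$ for every $j$ and
$L\ge L_0$. Since $a-b$ is the Fourier transform of
$\Phi_L(x)(\rme^{\ci2\pi\eta x}-1)$, Parseval's identity gives
\[
 4|\eta|\le|\rme^{\ci2\pi\eta}-1|\le\sum_{j=1}^n|\rme^{\ci2\pi\eta x_j}-1|
 \lesssim\norm{a-b}_2\,.
\]

\subsubsection{A quasi-stationary solution}

Set $u^{22}=1$ in \eqref{eq:G} and require the $(1,1)$, $(1,2)$ and $(2,1)$
entries of $\cG u$ to vanish. The solution is
\begin{equation}\label{eq:Psi}
 \Psi:=\frac1{a+b}\begin{pmatrix}2&(a-b)/\gamma\\(b-a)/\gamma&a+b\end{pmatrix},
 \qquad\text{with}\qquad
 \cG\Psi=-\frac{(a-b)^2}{\gamma(a+b)}\,P^{(2)}\,,
\end{equation}
where $P^{(2)}:=\operatorname{diag}(0,1)$. Thus, by \eqref{eq:ab},
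\begin{equation}\label{eq:Psibounds}
 \tau(\Psi)=1\,,\qquad\norm{\Psi}_\infty\lesssim1\,,\qquad
 \norm{\cG\Psi}_\infty\lesssim\eta^2\,.
\end{equation}
The entries of $\Psi$ are smooth functions of $(a,b)\in I^2$, so \eqref{eq:w} and
\eqref{eq:ab} give
\[
 \frac2{a+b}=\frac1{\omega^2}+\frac{2\pi\eta v}{\omega^3}+O(\eta^2+L^{-2})\,,
 \qquad
 \frac{a-b}{a+b}=-\frac{2\pi\eta v}{\omega}+O(\eta^2+L^{-2})\,.
\]
In other words, $\Psi=V_0-2\pi\eta V_1+O(\eta^2+L^{-2})$. Using again that
$L^{-2}\le\eta^2$ for $\eta\ne0$, we can write this as
\begin{equation}\label{eq:Psiexp}
 \Psi=V_0+\ci(\rme^{\ci2\pi\eta}-1)V_1+O\bigl(\eta^2+L^{-2}\cf(\eta=0)\bigr)\,,
\end{equation}
uniformly in $k$. The factor $\rme^{\ci2\pi\eta}-1$ is the symbol of $\nabla$.
Hence the theorem amounts to showing that $u_t$ is close to $\tau(u_t)\Psi$.

\subsubsection{Two relaxation estimates}

The first estimate controls a solution and its time derivative in mean square.

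\begin{lemma}\label{lem:L2}
For every $u:\Lambda_L^*\to\C^{2\times2}$ and $t\ge0$,
\[
 \norm{\rme^{t\cG}u}_2\lesssim\rme^{-c\eta^2t}\norm{u}_2\,,\qquad
 \norm{\cG\rme^{t\cG}u}_2\lesssim(\eta^2+\rme^{-ct})\norm{u}_2\,.
\]
\end{lemma}

\begin{proof}
Let $\ip{\cdot}{\cdot}$ be the scalar product determined by
\[
 \ip uu:=\intk\bigl(ab|u^{11}|^2+a|u^{12}|^2+b|u^{21}|^2+|u^{22}|^2\bigr)\,.
\]
The terms of \eqref{eq:G} without $\gamma$ cancel in pairs in
$\re\ip u{\cG u}$. As $u^{22}-\tau(u)$ has mean zero, what remains is
\begin{equation}\label{eq:D}
 \cD(u):=-\re\ip u{\cG u}
 =\gamma\intk\bigl(a|u^{12}|^2+b|u^{21}|^2+2|u^{22}-\tau(u)|^2\bigr)\,.
\end{equation}
This controls neither $u^{11}$ nor $\tau(u)$, so we pass to the scalar product
\[
 \ip u{u'}_*:=\ip u{u'}+\ip{\cG u}{\cG u'}\,,\qquad\text{for which}\qquad
 -\re\ip u{\cG u}_*=\cD(u)+\cD(\cG u)\,.
\]
Since $\norm{\cG u}_2\lesssim\norm u_2$, the associated norm $\norm\cdot_*$ is
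uniformly equivalent to $\norm\cdot_2$. We claim that
\begin{equation}\label{eq:key}
 \norm{u-\tau(u)\Psi}_*^2+\eta^2|\tau(u)|^2\lesssim\cD(u)+\cD(\cG u)\,.
\end{equation}

Denote the right hand side by $\delta^2$, $\delta\ge0$, and abbreviate
$\tau=\tau(u)$. By \eqref{eq:D}, the five functions $u^{12}$, $u^{21}$,
$u^{22}-\tau$, $(\cG u)^{12}$ and $(\cG u)^{21}$ are $O(\delta)$ in the norm
$\norm\cdot_2$. The off-diagonal entries of \eqref{eq:G} then show that the same
is true of
\[
 f:=\tau-bu^{11}\qquad\text{and}\qquad g:=\tau-au^{11}\,,
\]
and consequently of
\[
 af-bg=(a-b)\tau\qquad\text{and}\qquad f+g=2\tau-(a+b)u^{11}\,.
\]
The first combination gives $|\eta\tau|\lesssim\delta$, by \eqref{eq:ab}. It also
bounds $\tau\Psi^{12}$ and $\tau\Psi^{21}$, and hence the off-diagonal entries of
$u-\tau\Psi$. The diagonal entries of $u-\tau\Psi$ are $-(f+g)/(a+b)$ and
$u^{22}-\tau$. This proves \eqref{eq:key}.

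The left hand side of \eqref{eq:key} is at least a constant times
$\eta^2\norm u_*^2$, by the triangle inequality and \eqref{eq:Psibounds}. If
$\ip\Psi u_*=0$, it is at least $\norm u_*^2$, by Pythagoras' theorem. Therefore,
\begin{align}
 \re\ip u{\cG u}_*&\le-c\eta^2\norm u_*^2&&\text{for all $u$,}\label{eq:slow}\\
 \re\ip u{\cG u}_*&\le-c\norm u_*^2&&\text{if $\ip\Psi u_*=0$.}\label{eq:fast}
\end{align}
From \eqref{eq:slow} we get
$\norm{\rme^{t\cG}u}_*\le\rme^{-c\eta^2t}\norm u_*$, and the first assertion
follows.

For the second, let $Q$ be the orthogonal projection onto $\Psi^\perp$ with
respect to $\ip\cdot\cdot_*$, and decompose
\[
 \rme^{t\cG}u=r_t+\theta_t\Psi\,,\qquad r_t:=Q\rme^{t\cG}u\,,\quad\theta_t\in\C\,.
\]
Since $\norm\Psi_*\ge1$, we have
$|\theta_t|\le\norm{\rme^{t\cG}u}_*\le\norm u_*$. Moreover,
$\partial_tr_t=Q\cG r_t+\theta_tQ\cG\Psi$. By \eqref{eq:fast}, the semigroup
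generated by $Q\cG$ on $\Psi^\perp$ has norm at most $\rme^{-ct}$. Duhamel's
formula and \eqref{eq:Psibounds} thus yield
$\norm{r_t}_*\lesssim(\rme^{-ct}+\eta^2)\norm u_*$. The same bound then holds for
$\cG\rme^{t\cG}u=\cG r_t+\theta_t\cG\Psi$.
\end{proof}

The second estimate is pointwise in $k$. Different values of $k$ are coupled in
\eqref{eq:G} only through $\tau(u)$, and the rest of $\cG$ describes damped
oscillators:
\begin{equation}\label{eq:split}
 \cG u=\cB u+2\gamma\tau(u)P^{(2)}\,,\qquad\cB u:=N_au+uN_b^\top\,,\qquad
 N_\alpha:=\begin{pmatrix}0&1\\-\alpha&-\gamma\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:sup}
If $\partial_tz_t=\cB z_t+h_t$ on $[t_1,t_2]$, with $h$ continuous, then
\[
 \norm{z_{t_2}}_\infty\lesssim\rme^{-c(t_2-t_1)}\norm{z_{t_1}}_\infty
 +\max_{t_1\le t\le t_2}\norm{h_t}_\infty\,.
\]
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_\pm=-\gamma/2\pm(\gamma^2/4-\alpha)^{1/2}$ of $N_\alpha$
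have real parts at most $-\min(\gamma/2,\alpha/\gamma)$. The formula
\[
 \rme^{tN_\alpha}=\rme^{t\lambda_+}
 +(N_\alpha-\lambda_+)\int_0^t\!\rmd s\,\rme^{(t-s)\lambda_++s\lambda_-}
\]
for the exponential of a $2\times2$ matrix shows that
$|\rme^{tN_\alpha}|\lesssim\rme^{-ct}$, uniformly in $\alpha\in I$. Since
$\rme^{t\cB}u=\rme^{tN_a}u\,\rme^{tN_b^\top}$, we obtain
$\norm{\rme^{t\cB}u}_\infty\lesssim\rme^{-ct}\norm u_\infty$. The claim follows
from Duhamel's formula.
\end{proof}

\subsubsection{Derivation of the bound \eqref{eq:main}}

Fix $t>0$ and put $s:=t/4$. By \eqref{eq:split}, Lemma \ref{lem:sup} applies to
$u$ on $[0,s]$, with $h=2\gamma\tau(u)P^{(2)}$. Together with
\eqref{eq:apriori}, it gives
\[
 \norm{u_s}_2\le\norm{u_s}_\infty\lesssim\cE(L+L^2\rme^{-cs})\,.
\]
For $t'\in[3s,4s]$ we have $u_{t'}=\rme^{(t'-s)\cG}u_s$ and
$\cG u_{t'}=\cG\rme^{s\cG}\,\rme^{(t'-2s)\cG}u_s$. Hence Lemma \ref{lem:L2}
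implies
\begin{equation}\label{eq:late}
\begin{split}
 \eta^2\norm{u_{t'}}_2+\norm{\cG u_{t'}}_2
 &\lesssim(\eta^2+\rme^{-cs})\,\rme^{-c\eta^2s}\norm{u_s}_2\\
 &\lesssim\cE\bigl(L\eta^2\rme^{-c\eta^2s}+L^2\rme^{-cs}\bigr)=:\rho(\eta)\,.
\end{split}
\end{equation}

Now consider $z_{t'}:=u_{t'}-\tau(u_{t'})\Psi$. It satisfies $\tau(z_{t'})=0$, so
$\cG z_{t'}=\cB z_{t'}$ and
\[
 \partial_{t'}z_{t'}=\cB z_{t'}+\tau(u_{t'})\,\cG\Psi-\tau(\cG u_{t'})\,\Psi\,.
\]
On $[3s,4s]$ the last two terms are $O(\rho(\eta))$ in the norm
$\norm\cdot_\infty$, by \eqref{eq:Psibounds} and \eqref{eq:late}. Also,
$\norm{z_{3s}}_\infty\lesssim\cE L^2$ by \eqref{eq:apriori}. A second application
of Lemma \ref{lem:sup} therefore gives $\norm{z_t}_\infty\lesssim\rho(\eta)$.

The Fourier transform of $R_t(x,k)$ in the variable $x$ is
\[
 \widehat R_t(\eta,k)=z_t(k)+\tau(u_t)
 \bigl(\Psi(k)-V_0(k)-\ci(\rme^{\ci2\pi\eta}-1)V_1(k)\bigr)\,.
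\]
By \eqref{eq:Psiexp}, \eqref{eq:late} and \eqref{eq:apriori}, it is
$O\bigl(\rho(\eta)+\cE L^{-1}\cf(\eta=0)\bigr)$. Averaging over $\eta$, we find
\[
 |R_t(x,k)|\le\frac1L\sum_{\eta\in\Lambda_L^*}|\widehat R_t(\eta,k)|
 \lesssim\cE\Bigl(\sum_{\eta\in\Lambda_L^*}\eta^2\rme^{-c\eta^2s}
 +L^2\rme^{-cs}+L^{-2}\Bigr)\,.
\]
In the last sum the term $\eta=0$ vanishes, and
$\eta^2\rme^{-c\eta^2s/2}\lesssim1/s$. Thus
\[
 \sum_{\eta\in\Lambda_L^*}\eta^2\rme^{-c\eta^2s}
 \lesssim\frac1s\sum_{n=1}^\infty\rme^{-csn^2/(2L^2)}
 \le\frac1s\int_0^\infty\!\rmd y\,\rme^{-csy^2/(2L^2)}\lesssim Ls^{-3/2}\,.
\]
As $s=t/4$, this is \eqref{eq:main}, with $c/4$ in place of $c$. \qed

\section{Discussion}\label{sec:discussion}

The theorem compares the correlations with the true temperature profile. For
this comparison one needs to know that the profile varies slowly in space and
time, but not which equation it solves. This is why the renewal analysis can be
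replaced by Lemma \ref{lem:L2}. That analysis does give more about the
temperature itself: we do not reprove the approximation of $T_t$ by a diffusion
equation in \cite{L14}. Nor do we address the kinetic theory in the second part
of \cite{LMN16}.

The proof makes no distinction between overdamped and underdamped modes, so it
places no restriction on $\gamma>0$. The constants do depend on $\gamma$, and no
uniformity is claimed as $\gamma\to0$.

Connectedness enters only through the lower bound in \eqref{eq:ab}, and it cannot
be dropped. Suppose that the support of $\Phi$ generates $n\Z$ with $n\ge2$, and
let $L$ be a multiple of $n$. The system then splits into $n$ chains which do not
interact. Put the chain through the origin in its Gibbs state at temperature one,
and set $q_x=p_x=0$ at all other sites. This state is stationary, with
$\cE=1/n$, $U_t^{12}=0$ and $\nabla T_t(0)=-1$. Hence
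$|R_t^{12}(0,k)|=|v(k)|/(\gamma\omega(k))$ at all times. Since $v$ is continuous
and not identically zero, \eqref{eq:diffusive} fails for large $L$.

\end{document}
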